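\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\TP}{\mathcal T^{+}}

\begin{document}

\title[A short proof of the failure of Wiener's property]{A short
proof of the failure of Wiener's property for positive definite
functions with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wiener's property for an exponent $p$ is the assertion that a
positive definite periodic function is in $L^p$ as soon as it is in
$L^p$ near the origin. Bonami and R\'ev\'esz proved that for
$p\notin2\NN$ it fails in a strong sense: the function may have gaps
tending to infinity, and may be in $L^p$ outside any prescribed
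symmetric measurable set of positive measure.

We give a short, self-contained proof of their theorem, including the
concentration result on which it depends. One first order expansion
for a trinomial covers all exponents at once, and no Diophantine
approximation is needed.

\medskip

\noindent{\bf Une preuve courte de l'\'echec de la propri\'et\'e de
Wiener.}

\noindent{\bf R\'esum\'e.} Nous red\'emontrons, \`a partir d'un
d\'eveloppement limit\'e \`a l'ordre un, le th\'eor\`eme de Bonami et
R\'ev\'esz qui met en d\'efaut la propri\'et\'e de Wiener pour
$p\notin2\NN$, avec des lacunes tendant vers l'infini et des ensembles
mesurables sym\'etriques arbitraires de mesure non nulle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A periodic function with non negative Fourier coefficients, that is, a
positive definite one, is controlled to a large extent by its behavior
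at the origin. If it is bounded there, its coefficients are summable.
If it is square integrable there, it is square integrable over a whole
period. The second fact is due to Wiener, who asked about other
exponents.

\begin{problem}[Wiener]\label{pb:Wiener}
Fix $1<p<\infty$. If $f$ is integrable and positive definite, and
$|f|^p$ is integrable near $0$, must $|f|^p$ be integrable over a
period?
\end{problem}

This is so exactly when $p$ is an even integer, see Wainger \cite{Wa}
and Shapiro \cite{Sh}, and \cite{GT} for the constants involved. The
main theorem of Bonami and R\'ev\'esz \cite[Theorem 8]{BR1} goes much
further for $p\notin2\NN$. The set on which $L^p$ integrability is
lost can be placed inside any symmetric measurable set of positive
measure, and the gaps in the spectrum of $f$ can tend to infinity. For
$p=2$ such gaps alone, without any positivity, force a function which
is in $L^2$ on an interval to be in $L^2$ everywhere
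\cite[Chapter V, \S9]{Z}.

The difficult part of that theorem is a concentration result for
positive definite polynomials, which \cite{BR1} quotes from
\cite{BR2}. Its proof first builds polynomials peaking at $1/2$, by
one construction for $p<2$ and by another, based on \cite{MS}, for
$p>2$. The problem is then transferred to a finite grid, and
measurable sets are reached through Diophantine approximation and
Bernstein type inequalities; see also the account in \cite{BR3}.

We prove the concentration result and the theorem without any of these
steps. The idea is to produce weights rather than peaks. Multiplying a
polynomial $P$ by a suitable rapidly oscillating trinomial preserves
positivity and gaps. On average, and up to a constant factor, it
multiplies $|P|^p$ by approximately $1+\delta\cos2\pi nx$, with
$\delta$ small. When $p\notin2\NN$, both signs of $\delta$ are
available. Repeating the operation gives the exponential of any real
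cosine polynomial, hence any positive even continuous weight, and then
measurable sets cost nothing more than intervals.

Several ingredients are borrowed. Trinomials with small coefficients,
and the sign change of binomial coefficients, were used by Boas
\cite{Boas} in the Hardy--Littlewood majorant problem, and Bachelis
\cite{Bac}, following an idea of Katznelson, amplified such examples
by products; see \cite{K} for this history. Riesz products of
bivariate polynomials and their marginal integrals are the source of
gaps in \cite{BR2}, where the suggestion is credited to Tao. The final
summation of blocks follows \cite{BR1}. What we add is the generation
of all even weights from the first order term. We do not treat the
results of \cite{BR2} on idempotents, nor the variant for open sets,
without gaps, in \cite[Theorems 7 and 9]{BR1}.

\section{Trinomials and concentration of integrals}\label{sec:concentration}

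Write $\TT:=\RR/\ZZ$, $e(x):=e^{2\pi ix}$ and $e_h(x):=e(hx)$. A set
$E\subset\TT$ is symmetric if $E=-E$. Its complement is ${}^cE$ and
its indicator function is $\chi_E$. For $N\geq1$, let $\TP_N$ be the
class of polynomials
$$
P=\sum_{h\in H}a_he_h,\qquad a_h\geq0,
$$
where $H$ is a finite set of non negative integers, any two of which
differ by more than $N$. In particular $1\in\TP_N$.

Here is the concentration result, stated in \cite{BR1} as Theorem 5.

\begin{theorem}[Bonami, R\'ev\'esz]\label{th:concentration}
Let $0<p<\infty$, $p\notin2\NN$, and let $E\subset\TT$ be symmetric
and measurable, with $|E|>0$. For all $\varepsilon>0$ and $N\geq1$
there is $P\in\TP_N$ such that
\begin{equation}\label{eq:concentration}
\int_{{}^cE}|P|^p<\varepsilon\int_E|P|^p.
\end{equation}
\end{theorem}

We will use Fej\'er's classical lemma: for $v\in L^1(\TT)$ and
$\Phi\in C(\TT^2)$, as the integer $R$ tends to infinity,
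\begin{equation}\label{eq:Fejer}
\int_\TT v(x)\Phi(x,Rx)\,dx\longrightarrow
\int_\TT v(x)\int_\TT\Phi(x,y)\,dy\,dx.
\end{equation}
For a character $\Phi$ this is either trivial or the Riemann--Lebesgue
lemma, and uniform approximation gives the general case. The only
computation in the proof is the following.

\begin{lemma}\label{l:trinomial}
Let $0<p<\infty$, $p\notin2\NN$, and $a\in\RR$. There exist
$0<t<1$, $b\geq0$ and an integer $k\geq2$ such that the functions
$$
F_s(x):=\int_\TT|1+te(y)+se(x+ky)|^p\,dy\qquad(s\geq0),
$$
of which $F_0$ is a positive constant, satisfy
\begin{equation}\label{eq:exp}
\lim_{j\to\infty}\bigl(F_{b/j}(x)/F_0\bigr)^j=\exp(a\cos2\pi x)
\quad\text{uniformly on }\TT.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha:=p/2$ and $g:=1+te_1$, so that $|g|\geq1-t>0$. Apply
$|1+z|^p=1+p\operatorname{Re}z+O(|z|^2)$ to $z=se(x+ky)/g(y)$,
multiply by $|g(y)|^p$ and integrate in $y$. For fixed $t$ and $k$
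this gives, uniformly in $x$ as $s\to0$,
$$
F_s(x)=F_0+ps\operatorname{Re}\bigl(c_ke(x)\bigr)+O(s^2),
\qquad c_k:=\int_\TT g^{\alpha-1}\,\overline g^{\,\alpha}\,e_k,
$$
with principal values of the powers. By the binomial series,
$$
c_k=\sum_{\nu\geq0}\binom{\alpha-1}{\nu}\binom{\alpha}{\nu+k}t^{k+2\nu}.
$$
So $c_k$ is real, and $t^{-k}c_k\to\binom\alpha k$ as $t\to0$.

Take an integer $m>\alpha+1$. Since $\alpha$ is not an integer,
$\binom\alpha m$ and
$\binom\alpha{m+1}=\frac{\alpha-m}{m+1}\binom\alpha m$ are non zero
and of opposite signs. Fix $t$ so small that $c_mc_{m+1}<0$, choose
$k\in\{m,m+1\}$ with $ac_k\geq0$, and put $b:=aF_0/(pc_k)\geq0$. Then
$$
F_{b/j}(x)/F_0=1+\frac aj\cos2\pi x+O(j^{-2})
$$
uniformly in $x$, and \eqref{eq:exp} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concentration}]
Put $u:=\chi_{{}^cE}-\varepsilon\chi_E$, and let $W$ be the set of
real continuous functions $w$ on $\TT$ such that
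$$
\int_\TT uw|P|^p\geq0\qquad\text{for all }P\in\TP_N.
$$
This set is closed under uniform limits and under multiplication by
positive constants. Suppose that no $P\in\TP_N$ satisfies
\eqref{eq:concentration}. This means that $1\in W$.

Let $a\in\RR$, let $n\geq0$ be an integer, and take $t,b,k$ from
Lemma \ref{l:trinomial}. We claim that, for every $s\geq0$,
\begin{equation}\label{eq:stable}
w\in W\quad\Longrightarrow\quad w(x)F_s(nx)\in W.
\end{equation}
Indeed, let $P\in\TP_N$ have degree $d$, and for an integer $R>d+N$
consider
$$
Q_R(x):=P(x)\bigl(1+te(Rx)+se(nx+kRx)\bigr).
$$
Its coefficients are non negative, and its spectrum is contained in
the translates of the spectrum of $P$ by $0$, $R$ and $kR+n$. As
$k\geq2$, these three blocks are at distance at least $R-d>N$ from
each other. Hence $Q_R\in\TP_N$, and $\int_\TT uw|Q_R|^p\geq0$.
Letting $R\to\infty$ and using \eqref{eq:Fejer} with $v=uw|P|^p$, we
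get
$$
\int_\TT u(x)w(x)F_s(nx)|P(x)|^p\,dx\geq0,
$$
which proves \eqref{eq:stable}.

Now apply \eqref{eq:stable} $j$ times with $s=b/j$, divide by $F_0^j$
and let $j\to\infty$. By \eqref{eq:exp}, $W$ is stable under
multiplication by $\exp(a\cos2\pi nx)$. Since $a$ and $n$ are
arbitrary and $1\in W$, we have $\exp T\in W$ for every real cosine
polynomial $T$. By the Weierstrass theorem applied to $\log w$, every
even continuous function $w>0$ is then in $W$, and the choice $P=1$
gives $\int_\TT uw\geq0$.

The Poisson means of $\chi_E$ are even, continuous and strictly
positive, and they tend to $\chi_E$ in $L^1(\TT)$. Therefore
$0\leq\int_\TT u\chi_E=-\varepsilon|E|$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis $p\notin2\NN$ is used only to find $c_k$ of both signs.
When $p$ is an even integer all the $c_k$ are non negative, in
agreement with Wiener's property. When $p=2$ they vanish for $k\geq2$,
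in agreement with the $L^2$ theory of series with gaps.
\end{remark}

\section{Counter-examples in Wiener's problem}\label{sec:results}

We come to the main theorem of \cite{BR1}. It is stated there for one
given $q<p$; here the same function serves for all $q<p$.

\begin{theorem}[Bonami, R\'ev\'esz]\label{th:noWiener}
Let $0<p<\infty$, $p\notin2\NN$, and let $E\subset\TT$ be symmetric
and measurable, with $|E|>0$. There is a series
$$
f=\sum_{k\geq1}a_ke_{n_k},\qquad a_k>0,\quad 0\leq n_1<n_2<\cdots,
\quad n_{k+1}-n_k\to\infty,
$$
which belongs to $H^q(\TT)$ for every $0<q<p$, and whose pointwise
boundary value satisfies $f^*\in L^p({}^cE)$ and $f^*\notin L^p(\TT)$.
\end{theorem}

As usual, we identify $f$ with the power series $\sum a_kz^{n_k}$, so
that $H^q(\TT)$ is the Hardy space of the disc and $f^*$ is the a.e.\
radial limit. We need two standard facts, valid for $0<q<\infty$
\cite[Chapters 2 and 3]{D}. The map $f\mapsto f^*$ is a linear
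isometry of $H^q(\TT)$ onto the closure in $L^q(\TT)$ of the
polynomials with non negative frequencies, and each coefficient is a
continuous functional on $H^q(\TT)$. Thus, when a series of such
polynomials converges in $L^q(\TT)$, its sum is the boundary value of
an element of $H^q(\TT)$ whose coefficients are found term by term.

\begin{proof}
Choose disjoint symmetric measurable sets $E_j\subset E$, $j\geq1$,
with $0<|E_j|\leq2^{-j}$. After normalization, Theorem
\ref{th:concentration} gives $P_j\in\TP_j$ with
$$
\int_{E_j}|P_j|^p=1,\qquad\int_{{}^cE_j}|P_j|^p\leq2^{-j}.
$$
Multiplying by exponentials, we may assume that for $j\geq2$ the
lowest frequency of $P_j$ exceeds the highest one of $P_{j-1}$ by more
than $j$. The formal series $f:=\sum_jP_j$ then has non negative
coefficients and gaps tending to infinity. Write
$\sum_j|P_j|=\varphi+\psi$, where
$$
\varphi:=\sum_j\chi_{E_j}|P_j|,\qquad
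\psi:=\sum_j\chi_{{}^cE_j}|P_j|.
$$
Since $\|\cdot\|_p^{\min(1,p)}$ is subadditive, $\psi\in L^p(\TT)$.
The terms of $\varphi$ live on disjoint sets, so
$\int_\TT\varphi^p=\infty$, whereas for $0<q<p$ H\"older's inequality
gives
$$
\int_\TT\varphi^q=\sum_j\int_{E_j}|P_j|^q
\leq\sum_j|E_j|^{1-q/p}<\infty.
$$
Hence $\sum_j|P_j|\in L^q(\TT)$. So $\sum_jP_j$ converges a.e.\ and,
by dominated convergence, in $L^q(\TT)$. It follows that
$f\in H^q(\TT)$ and $f^*=\sum_jP_j$ a.e.

Each point lies in at most one $E_j$, so the triangle inequality
yields
$$
\bigl||f^*|-\varphi\bigr|\leq\psi\qquad\text{a.e.}
$$
As $\psi\in L^p(\TT)$ and $\varphi$ vanishes on ${}^cE$, we have
$f^*\in L^p({}^cE)$. As $\varphi\notin L^p(\TT)$, we have
$f^*\notin L^p(\TT)$.
\end{proof}

\begin{remark}
For $p>1$, taking $E$ at positive distance from $0$ gives the negative
answer to Problem \ref{pb:Wiener}. In \cite{BR1} the exponents
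$p\leq1$ are reached by taking powers of a counter-example for a
larger exponent. Powers need not inherit gaps, and the proof above
avoids that reduction.
\end{remark}

\end{document}
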